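\documentclass{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{question}{Central Question}

\newcommand{\prob}{\mathrm{Prob}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{A Short Proof of the Communication Lower Bound for Secret Key Agreement in Algorithmic Information Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\"urp\i nar and Romashchenko proved that two parties with private random bits, holding $n$-bit strings with mutual information $0.5n$, must in the worst case exchange $0.5n-O(\log n)$ bits to agree on a secret key of any superlogarithmic length. We give a short, self-contained proof. It uses the rectangle property of protocols, one variance computation, and the Cauchy--Schwarz inequality. It needs no information inequalities (not even the chain rule), no conditional descriptions, and no reduction of the number of random bits. It also sharpens the bound to $0.5n-O(1)$, which is optimal for the inputs we use.
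\end{abstract}

\section{Introduction}

Alice holds a string $x$, Bob holds a correlated string $y$, and they talk over a public channel. They want to end up with a common string $z$ that looks random to an eavesdropper who has read the transcript $t$ of their conversation. When correlation and randomness are measured by Kolmogorov complexity $C(\cdot)$, the best possible length of $z$ is the mutual information $I(x:y)$.

\begin{theorem}[Romashchenko and Zimand \cite{RZ}; informal, not used below]\label{th:rz}
On $n$-bit inputs $x$ and $y$, a randomized protocol can produce a secret key of length $I(x:y)$ with $\min\{C(x|y),C(y|x)\}$ bits of communication, and longer keys are impossible. All these quantities are understood up to $O(\log n)$.
\end{theorem}

We work in the model of \cite{GR}, which has three conventions.

\smallskip\noindent
\textbf{Clarification 1: secrecy.}
A key $z$ is \emph{secret} if $C(z|t)\ge |z|-O(\log n)$. This is the weakest of the requirements considered in \cite{GR}, so a lower bound for it covers the others.

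\smallskip\noindent
\textbf{Clarification 2: randomness.}
Each party has private random bits. Neither their number nor the number of rounds is restricted.

\smallskip\noindent
\textbf{Clarification 3: the auxiliary input.}
Both parties are told the \emph{complexity profile} $h=(C(x),C(y),I(x:y))$ of their inputs. It can be written down with $O(\log n)$ bits.

\begin{question}
Can Alice and Bob communicate less than in Theorem~\ref{th:rz} if they settle for a very short key?
\end{question}

G\"urp\i nar and Romashchenko showed that in general they cannot. They considered inputs with
\begin{equation}\label{eq:profile}
I(x:y)=0.5n+O(\log n),\qquad C(x|y)=0.5n+O(\log n),\qquad C(y|x)=0.5n+O(\log n).
\end{equation}

\begin{theorem}[{\cite[Theorem~2]{GR}}]\label{th:main}
Suppose that a protocol $\pi$ with private randomness produces, on all inputs satisfying \eqref{eq:profile} and with probability $>1/2$, a common secret key of length $\delta(n)=\omega(\log n)$. Then for every $n$, on some pair of $n$-bit strings satisfying \eqref{eq:profile}, the worst-case communication of $\pi$ is at least $0.5n-O(\log n)$ bits.
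\end{theorem}

The purpose of this paper is to give a simple proof of Theorem~\ref{th:main}. The hard inputs are the same as in \cite{GR}: a line in a finite plane and a point on it, which form a \emph{typical} pair in the sense of Lemma~\ref{l:typical} below. The proof gives the following stronger statement.

\begin{theorem}\label{th:sharp}
For every protocol $\pi$ with private randomness there is a constant $c_\pi$ such that the following holds for all $n\ge2$. Suppose that on each typical pair of $n$-bit strings, with probability $>1/2$, both parties output the same $z$ and $C(z|t)>c_\pi\log n$. Then on some typical pair, with probability $>1/4$, the transcript has at least $0.5n-O(1)$ bits. The $O(1)$ term does not depend on $\pi$.
\end{theorem}

\begin{remark}
The bound is tight up to the additive constant. Alice can send the slope of her line, which takes $\lfloor n/2\rfloor$ bits, and the intercept then serves as the key \cite{RZ}.
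\end{remark}

\emph{Earlier proofs.}
The proof in \cite{GR} turns the expander mixing lemma into an inequality for Kolmogorov complexity. To apply this inequality, it truncates the key and compresses the transcript. The compression relies on Muchnik's theorem on conditional descriptions with two conditions, and on the lemma of \cite{RZ} that $I(x:y|t)\le I(x:y)+O(\log n)$ for transcripts. A private-coin version of Newman's theorem keeps the error terms logarithmic. Later papers develop this approach for three parties \cite{CR}, for the division of the communication between Alice and Bob \cite{CRZ,R25}, and for Shannon entropy \cite{MR}. They too translate a property of a graph into information inequalities. We know of no earlier proof of Theorem~\ref{th:main} that avoids this translation.

\smallskip
\emph{Sources of the ideas used here.}
Incident points and lines entered this subject through the work of Muchnik \cite{Muchnik}. The idea of applying a mixing lemma to them, with the random bits attached to the inputs, is from \cite{GR}. Our Lemma~\ref{l:mixing} is that standard lemma, with the second-moment proof familiar from universal hashing \cite{Nisan}. Summing a bound for rectangles over all transcripts is the discrepancy method \cite{CG,KN}. Guruswami and Radhakrishnan \cite{GuRa} bound the probability of agreeing on a (not necessarily secret) string by a similar sum over transcripts and outputs, with hypercontractivity in place of mixing. That independent inputs yield no secret key is classical \cite{AC,Maurer}, and Tyagi and Watanabe \cite{TW} bound the length of a key by comparison with independent inputs. Our contribution is to combine these ideas in Lemma~\ref{l:main}, which replaces all the information-theoretic tools listed above.

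\smallskip
\emph{Overview of the proof.}
We describe an attack. Having seen $t$, the eavesdropper pretends that the inputs are independent and lists the few keys that Alice is then most likely to output. Every listed key has small complexity given $t$. If the inputs really were independent, Alice and Bob would rarely agree on an unlisted key. For a line and a point on it over $\F_q$, the probability of such an agreement is larger by at most $\sqrt{N/q}$, where $N$ is the number of transcripts. So $N$ must be at least of order $q\approx2^{n/2}$.

\smallskip
\emph{Plan of the paper.}
Section~\ref{s:prelim} fixes the notation, Section~\ref{s:inputs} describes the hard inputs, and Section~\ref{s:proof} contains the proof. Section~\ref{s:ext}, which is not needed for the theorems above, treats variants of the model.

\section{Preliminaries}\label{s:prelim}

\paragraph{Kolmogorov Complexity.}
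We write $C(x|y)$ for the length of a shortest program that turns $y$ into $x$ on a fixed optimal machine, and $C(x)$ when $y$ is empty. We put $I(x:y)=C(x)+C(y)-C(x,y)$. Logarithms are binary. We need two facts, both immediate from the definition. First, under any fixed condition, fewer than $2^j$ strings have complexity below $j$. Second, a member of an algorithmically generated list is described by the parameters of the list and its position in it.

\paragraph{Communication Complexity.}
As in \cite{GR}, protocols are those of \cite{KN}. Alice's \emph{data} are $u=(x,r_A)$ and Bob's are $v=(y,r_B)$, where $r_A$ and $r_B$ are independent uniformly random strings. The transcript is the string of all bits sent. The bits sent so far determine who speaks next, or that the conversation is over. Each bit sent by a party, as well as that party's output, is a function of the party's data and the bits sent so far. These rules, and the lengths of $r_A$ and $r_B$, are given by one algorithm that receives $n$ and $h$. It halts on all data, whether or not $h$ is the true profile. (Section~\ref{s:ext} removes this last assumption.)

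Fix $n$ and $h$. A pair $(u,v)$ produces a transcript $t$ exactly when $u$ is consistent with Alice's bits in $t$ and $v$ is consistent with Bob's. Hence the pairs producing $t$ form a \emph{rectangle} $A_t\times B_t$, and the rectangles of different transcripts are disjoint.

\section{From Complexity Profiles to Points and Lines}\label{s:inputs}

\begin{example}[affine plane]
For $n\ge2$ let $m=\lfloor n/2\rfloor$ and $q=2^m$, and fix a construction of $\F_q$ computable from $m$. A \emph{line} is a pair $x=(a,b)\in\F_q^2$. The \emph{points} $y\in\F_q^2$ \emph{incident} with it are $(s,as+b)$ for $s\in\F_q$. We write lines and points as $n$-bit strings, appending a zero if $n$ is odd.
\end{example}

\begin{lemma}\label{l:typical}
There is an integer $c_0$ such that for every $n\ge2$ at least half of the incident pairs $(x,y)$ are \emph{typical} in the following sense: $C(x)$ and $C(y)$ are within $c_0$ of $n$, while $C(x|y)$, $C(y|x)$ and $I(x:y)$ are within $c_0$ of $0.5n$.
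\end{lemma}

\begin{proof}
Take an incident pair uniformly at random. The five objects $x$, $y$, $(x,y)$, $x$ given $y$, and $y$ given $x$ are uniformly distributed on explicit sets of size $2^j$, with $j=2m,2m,3m,m,m$ respectively. Each has complexity at most $j+O(1)$, since its $j$-bit index also reveals $m$, and one more bit gives $n$. Each has complexity below $j-4$ with probability less than $1/16$. So with probability at least $11/16$ all five complexities equal the corresponding $j+O(1)$, and then $I(x:y)=m+O(1)$.
\end{proof}

\section{Bounds with the Rectangle Method}\label{s:proof}

In this section $(x,y)$ is a uniformly random incident pair, $u=(x,r_A)$ and $v=(y,r_B)$. The \emph{density} of a set $A$ of Alice's data is $\prob[u\in A]$, and similarly for Bob. Note that $x$ is uniform among all lines and $y$ is uniform among all points.

\subsection{Mixing from Pairwise Independence}

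\begin{lemma}\label{l:mixing}
If $A$ and $B$ are sets of Alice's and Bob's data with densities $\alpha$ and $\beta$, then
\[
\prob[u\in A,\ v\in B]\le\alpha\beta+\sqrt{\alpha\beta/q}.
\]
\end{lemma}

\begin{proof}
Let $f(x)=\prob_{r_A}[(x,r_A)\in A]$ and $g(y)=\prob_{r_B}[(y,r_B)\in B]$. These functions take values in $[0,1]$ and have means $\alpha$ and $\beta$. For a line $x=(a,b)$ let
\[
G(x)=\frac1q\sum_{s\in\F_q}g(s,as+b).
\]
For a random line, the $q$ values $as+b$ are uniform and pairwise independent. Hence $\E G=\beta$ and
\[
\Var\,G=\frac1{q^2}\sum_s\Var\,g(s,as+b)\le\frac1{q^2}\sum_s\E\,g(s,as+b)=\frac\beta q .
\]
By the Cauchy--Schwarz inequality, the probability in question is
\[
\E[fG]=\alpha\beta+\E[f\cdot(G-\beta)]\le\alpha\beta+\sqrt{\E[f^2]\cdot\Var\,G}\le\alpha\beta+\sqrt{\alpha\beta/q}.\qedhere
\]
\end{proof}

\subsection{An Attack on Protocols with Short Transcripts}

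\begin{lemma}\label{l:main}
For every protocol $\pi$ there is a constant $c$ with the following property. Fix $n\ge2$, a possible value $h$ of the profile, and an integer $k\ge0$. Run $\pi$ on $(u,v)$ with this auxiliary input $h$. Then the event
\begin{equation}\label{eq:event}
|t|<m-2k,\quad\text{both parties output the same }z,\quad\text{and}\quad C(z|t)>k+c\log n
\end{equation}
has probability at most $2^{1-k}$.
\end{lemma}

\begin{proof}
Let $T$ be the set of transcripts shorter than $m-2k$, so that $|T|\le q/4^k$. We may assume that $k\le n$, as otherwise $T$ is empty. For $t\in T$, split $A_t$ into sets $A_{t,z}$ according to Alice's output $z$, and split $B_t$ into sets $B_{t,z}$ according to Bob's output. Denote the densities of these sets by $\alpha_t,\alpha_{t,z},\beta_t,\beta_{t,z}$. Then
\[
\sum_z\alpha_{t,z}=\alpha_t,\qquad\sum_z\beta_{t,z}=\beta_t,\qquad\sum_{t\in T}\alpha_t\beta_t\le1,
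\]
where the inequality holds because the rectangles $A_t\times B_t$ are disjoint.

Call $z$ \emph{heavy} for $t$ if $\alpha_{t,z}>2^{-k}\alpha_t$, and \emph{light} otherwise. There are fewer than $2^k$ heavy keys for $t$. Given $t,n,h,k$, we can list them by running $\pi$ on all pairs of data. So every heavy key satisfies $C(z|t)\le k+c\log n$, with $c$ depending only on $\pi$.

Thus \eqref{eq:event} implies that $(u,v)\in A_{t,z}\times B_{t,z}$ for some $t\in T$ and some light $z$. By Lemma~\ref{l:mixing}, the probability of this is at most
\begin{align*}
\sum_{t\in T}\ \sum_{z\text{ light}}\Big(\alpha_{t,z}\beta_{t,z}+\sqrt{\alpha_{t,z}\beta_{t,z}/q}\Big)
&\le\sum_{t\in T}\Big(2^{-k}\alpha_t\beta_t+\sqrt{\alpha_t\beta_t/q}\Big)\\
&\le2^{-k}+\sqrt{|T|/q}\ \le\ 2^{1-k}.
\end{align*}
The first step uses lightness and the Cauchy--Schwarz inequality for the sum over $z$. The second uses $\sum_t\alpha_t\beta_t\le1$ and the Cauchy--Schwarz inequality for the sum over $t$.
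\end{proof}

\subsection{Proofs of Theorems~\ref{th:sharp} and~\ref{th:main}}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
On typical pairs the profile takes at most $H=(2c_0+1)^3$ values. Let $k=\lceil\log(16H)\rceil$, which is a constant, and let $c_\pi=c+k$ with $c$ from Lemma~\ref{l:main}.

Run $\pi$ on a random incident pair with its true profile. By Lemma~\ref{l:main} and a union bound over the values of the profile, the probability that the pair is typical and \eqref{eq:event} holds is at most $H\cdot2^{1-k}\le1/8$. At least half of the pairs are typical, so on some typical pair \eqref{eq:event} has probability at most $1/4$.

On this pair, by assumption, the last two conditions of \eqref{eq:event} hold with probability $>1/2$. So the first one fails with probability $>1/4$, and then $|t|\ge m-2k=0.5n-O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Typical pairs satisfy \eqref{eq:profile}, and a secret key of length $\delta(n)$ has $C(z|t)\ge\delta(n)-O(\log n)=\omega(\log n)$. So Theorem~\ref{th:sharp} applies for all large $n$. The finitely many other values of $n$ are absorbed by the term $O(\log n)$.
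\end{proof}

\section{Other Protocols and Other Graphs}\label{s:ext}

\paragraph{Public randomness and non-uniform protocols.}
Suppose that the parties also use a public random string $r$, and that secrecy is measured by $C(z|t,r)$. Lemma~\ref{l:main} holds for each fixed $r$ with the same $c$, since the heavy keys can be listed given $r$. Averaging over $r$ gives the same theorems. For a non-uniform protocol, the proof applies unchanged once all complexities are relativized to $\pi$.

\paragraph{Protocols that need not halt.}
The definition in \cite{RZ} allows partial algorithms. Let us allow this, and also infinite random strings $r_A,r_B$. Let $A_t$ consist of the data on which Alice's algorithm, given the relevant prefixes of $t$, halts and produces her bits of $t$. Define $B_t$ likewise. The rectangles are still disjoint, and $\sum_z\alpha_{t,z}\le\alpha_t$ and $\sum_z\beta_{t,z}\le\beta_t$, which is enough for our estimates. However, the densities can now only be approximated from below.

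Let $\gamma_t$ be the least power of two that is at least $\max\{\alpha_t,1/q\}$, and call $z$ heavy if $\alpha_{t,z}>2^{-k}\gamma_t$. There are fewer than $2^k$ heavy keys. They can be enumerated given $t,n,h,k$ and $\gamma_t$, and specifying $\gamma_t$ takes $O(\log n)$ bits. Since $\gamma_t\le2\alpha_t+1/q$ and $|T|\le q$,
\[
\sum_{t\in T}\ \sum_{z\text{ light}}\alpha_{t,z}\beta_{t,z}\le2^{-k}\sum_{t\in T}(2\alpha_t+1/q)\beta_t\le3\cdot2^{-k}.
\]
So Lemma~\ref{l:main} holds with $2^{2-k}$ in place of $2^{1-k}$, and both theorems follow with $k$ increased by one.

\paragraph{Graphs with a large spectral gap.}
Replace incidence by adjacency in a regular bipartite graph computable from $n$. Suppose that each part consists of $\Theta(2^n)$ strings of length $n$, the degree is $D=\Theta(2^{n/2})$, and the second eigenvalue is $\lambda_2=O(\sqrt D)$. Lemma~\ref{l:typical} follows by the same counting. If $G(x)$ is the average of $g$ over the neighbors of $x$, then
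\[
\Var\,G\le(\lambda_2/D)^2\,\Var\,g\le(\lambda_2/D)^2\beta .
\]
So Lemmas~\ref{l:mixing} and~\ref{l:main} hold with $q=2^m$ for some $m=0.5n-O(1)$, and Theorem~\ref{th:sharp} follows.

This covers the second family of hard inputs in \cite{GR}: pairs of points of $\F_p^2$ with $(x_1-y_1)^2+(x_2-y_2)^2=1$, for an odd prime $p$ with $p^2=\Theta(2^n)$. For this graph $D=p\pm1$ and $\lambda_2\le2\sqrt p$, see \cite{MMST}.

\section{Conclusion}

The lower bound of \cite{GR} is explained by one explicit attack: when the transcript is short, the eavesdropper can treat the inputs as independent. In the analysis of this attack, Kolmogorov complexity is used only to say that a key on a short computable list is not secret. The random bits enter only through densities, so their number plays no role. Our argument bounds the total communication. It does not recover the finer results of \cite{CRZ,R25} on how this total is divided between the parties.

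\end{document}
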